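\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{statement}[lemma]{Statement}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\FK}[1]{\|#1\|_{FK}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dil}{\operatorname{Dil}}

\begin{document}

\title[Instability of the endpoint criterion]{Failure of the $L^\infty_t(L^3_x)$ regularity criterion for small perturbations of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
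We prove that the $L^\infty_t(L^3_x)$ regularity criterion of Escauriaza, Seregin and \v Sver\'ak does not survive small energy-conserving perturbations of the Navier-Stokes equations. Arbitrarily close to the Euler bilinear operator, in the norm which governs the $\dot H^{1/2}$ Cauchy theory, we find a scale-invariant operator for which the equation has a backward self-similar solution with a Schwartz profile. This solution satisfies the energy equality, its critical norms are constant in time, and it tends to zero in $L^2$ as it blows up. The operator may be chosen translation invariant, or else among the averaged Euler operators of Tao, which settles a question of his. We also obtain such a solution for a local, isotropic system with a pressure and a local energy equality. All the examples come from one existence theorem for a radial profile equation, proved by deforming an explicit solution.
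\end{abstract}

\maketitle

\section*{Introduction}

The incompressible Navier-Stokes equations in $\R^3$ can be written
\begin{equation}\label{ns}
\partial_t u-\Delta u+B(u,u)=0,\qquad \nabla\cdot u=0,
\end{equation}
where $B(u,v)=\frac12\mathbb P(u\cdot\nabla v+v\cdot\nabla u)$ and $\mathbb P$ is the Leray projection. By a theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ess}, a solution cannot become singular while it is bounded in $L^3$. This is the endpoint of Serrin's criterion. It contains the result of Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{nrs} that there is no blow-up of Leray's self-similar form with a profile in $L^3$. It has been sharpened in several ways: the norm tends to infinity at a singular time \cite{seregin}, it may be replaced by critical Besov norms \cite{gkp2}, and its growth can be quantified \cite{taoq}.

Kenig and Koch \cite{kk}, and then Gallagher, Koch and Planchon \cite{gkp}, gave another proof, by concentration-compactness. If the criterion failed, a profile decomposition would provide a \emph{critical element}, which stays bounded in $L^3$ and converges weakly to zero at its blow-up time. That part of the argument rests on symmetries and product estimates. The critical element is then excluded by backward uniqueness for the vorticity equation, as in \cite{ess}. One would like to know whether this last step could also be based on robust properties of $B$, the energy identity included.

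Tao raised this question in \cite[Section 1.1]{tao}. He constructed a singular solution for an averaged version of $B$ which conserves energy. Its critical norms diverge, and he left open whether the theorem of \cite{ess} holds for averaged equations. Other known models which blow up have no coercive energy identity \cite{ms,gp,ls}, are posed in higher dimensions \cite{jz}, or are systems of ordinary differential equations \cite{palasek}. For \eqref{ns} itself, a singularity with a smooth force has recently been presented in \cite{openai}, and an unforced, discretely self-similar one has been announced by Alp\"oge and Buckmaster (see the account in \cite{ngs}). We use neither result; by \cite{ess}, no singularity of \eqref{ns} is bounded in $L^3$.

We answer the question in the negative, in three steps.
\begin{itemize}
\item We solve a radial model equation for self-similar profiles of \emph{finite energy}, with a nonlinearity taken in any sufficiently dense class (Theorem~\ref{thm:profile}). The difficulty is to remove the $|x|^{-1}$ tail of a general self-similar profile, which makes the $L^3$ norm diverge.
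\item We deduce that the criterion fails for energy-conserving operators \emph{arbitrarily close} to $B$ (Theorem~\ref{thm:main}). These can be taken in Tao's class. They can also be taken translation invariant, and the singular solution is then axisymmetric without swirl.
\item We show that the criterion fails for a \emph{local} system, invariant under translations, rotations and scaling, whose pressure is given by singular integrals and whose smooth solutions satisfy a local energy equality (Theorem~\ref{thm:local}).
\end{itemize}
These equations are constructed for the purpose, and we prove no new regularity or blow-up statement for \eqref{ns} itself. What the results say about \eqref{ns} is that the endpoint criterion holds on no neighborhood of it, and that locality and the local energy equality do not explain it.

Section~\ref{sec:prelim} fixes the class of operators and recalls a theorem from \cite{tao}. The three steps above occupy Sections~\ref{sec:profile}, \ref{sec:serrin} and~\ref{sec:local}. An abstract perturbation lemma is proved in the appendix.

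\section{Preliminaries}\label{sec:prelim}

Vector fields are real, $\langle\cdot,\cdot\rangle$ is the $L^2$ scalar product, and the Fourier transform is normalized by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. To a trilinear form $\beta$ on divergence-free fields we associate the symmetric bilinear operator $Q$, with divergence-free values, such that
$$
\langle Q(u,v),w\rangle=\tfrac12\big(\beta(u,v,w)+\beta(v,u,w)\big).
$$
Thus $B$ is associated with $\cE(u,v,w):=\int (u\cdot\nabla v)\cdot w\,dx$, which is antisymmetric in $(v,w)$.

\begin{definition}\label{def:adm}
A symmetric bilinear operator $\tB$ on divergence-free fields is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\langle \tB(u,u),u\rangle=0$;
\item[(ii)] $\tB(u(\lambda\cdot),v(\lambda\cdot))=\lambda\tB(u,v)(\lambda\cdot)$ for all $\lambda>0$;
\item[(iii)] $|\langle\tB(u,v),w\rangle|\lesssim\|u\|_{L^{p_1}}\|v\|_{L^{p_2}}\|\nabla w\|_{L^{p_3}}$ whenever $1<p_j<\infty$ and $\sum 1/p_j=1$.
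\end{enumerate}
We denote by $\FK{\tB}$ the best constant $C$ in
$$
|\langle\tB(u,v),w\rangle|\le C\|u\|_{\dot H^1}\|v\|_{\dot H^1}\|w\|_{\dot H^{1/2}}.
$$
\end{definition}

The last inequality is the one on which the Fujita-Kato theory \cite{fk} in $\dot H^{1/2}$ is built. To check it we shall use the following consequence of H\"older's and Sobolev's inequalities: if $0\le s_j<3/2$ and $s_1+s_2+s_3=3/2$, then
\begin{equation}\label{product}
\int_{\xi+\eta+\zeta=0}|\hat f_1(\xi)||\hat f_2(\eta)||\hat f_3(\zeta)|\lesssim \prod_{j=1}^3\|f_j\|_{\dot H^{s_j}}.
\end{equation}

For an admissible $\tB$ we consider
\begin{equation}\label{nsb}
\partial_t u-\Delta u+\tB(u,u)=0,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{equation}
Kato's fixed point argument \cite{kato} needs only (iii). It associates with each divergence-free $u_0\in L^3$ a maximal strong solution in $C([0,T^*(u_0));L^3)$. Any solution which lies in $C([0,T);H^s)$ for all $s$ coincides with it on $[0,T)$, and satisfies the energy equality by (i).

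Let $\Dil_\lambda u:=\lambda^{3/2}u(\lambda\cdot)$ and $\operatorname{Rot}_Ru:=Ru(R^{-1}\cdot)$. Following \cite{tao}, an \emph{averaged Euler operator} is one of the form
$$
\langle\tB(u,v),w\rangle=\mathbb E\,\langle B(T_1u,T_2v),T_3w\rangle,\qquad T_j=m_j(D)\operatorname{Rot}_{R_j}\Dil_{\lambda_j}.
$$
Here the $R_j$ are random rotations and the $\lambda_j$ are random numbers in a compact subset of $(0,\infty)$. The $m_j(D)$ are random scalar multipliers preserving real functions, with $\mathbb E\prod_j\sup_\xi|\xi|^{k_j}|\nabla^{k_j}m_j(\xi)|<\infty$ for all $k_1,k_2,k_3$. These operators form a vector space. It is stable under dilating any of the three arguments, and under averaging over a compact set of such dilations. By Mikhlin's theorem its elements satisfy (iii) and have finite norm $\FK{\cdot}$.

\begin{thm}[{\cite[Theorem 3.2]{tao}}]\label{thm:tao}
There are $\lambda_0>1$ and an open annulus centered at the origin such that, if $\psi_1,\psi_2,\psi_3$ are divergence-free Schwartz fields with Fourier transforms supported in that annulus, then
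$$
\langle C(u,v),w\rangle=\sum_{\lambda\in\lambda_0^{\mathbb Z}}\lambda^{5/2}\langle u,\Dil_\lambda\psi_1\rangle\langle v,\Dil_\lambda\psi_2\rangle\langle w,\Dil_\lambda\psi_3\rangle
$$
defines an averaged Euler operator.
\end{thm}

If $\hat\psi_j\in C^\infty_0(\R^3\setminus\{0\})$, a radial partition of unity writes $\psi_j$ as a finite sum of dilates of fields allowed in Theorem~\ref{thm:tao}. Averaging over dilations in $[1,\lambda_0]$, we see that for such $\psi_j$
\begin{equation}\label{cascade}
\int_0^\infty\lambda^{5/2}\langle u,\Dil_\lambda\psi_1\rangle\langle v,\Dil_\lambda\psi_2\rangle\langle w,\Dil_\lambda\psi_3\rangle\,\frac{d\lambda}\lambda
\end{equation}
also defines an averaged Euler operator.

\section{Self-similar profiles of finite energy}\label{sec:profile}

\subsection{Notation and statement of the result}
Let $\cT$ be the open cone of triples $(a,b,c)$ which are the sides of a nondegenerate triangle, and let $\cT_a$ be its section at fixed $a$. On $\cT$ we set
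$$
\sigma:=\frac{a+b+c}2,\quad p:=\sigma-a,\quad q:=\sigma-b,\quad r:=\sigma-c,\quad S:=\frac{pqr}{abc}.
$$
Thus $a=q+r$, $b=r+p$, $c=p+q$, and $S$ is the product of the sines of the three half-angles. In particular a lower bound on $S$ keeps all angles away from $0$ and $\pi$.

\begin{definition}
$\cM$ is the Banach space of continuous functions $m:\cT\to\R$, homogeneous of degree one, such that $\|m\|:=\sup|m(a,b,c)|/a<\infty$ and
\begin{equation}\label{sym}
m(a,b,c)=m(a,c,b),\qquad m(a,b,c)+m(b,c,a)+m(c,a,b)=0.
\end{equation}
$\cM_c$ is the subspace of smooth elements of $\cM$ which vanish when $S$ is small enough.
\end{definition}

For functions on $(0,\infty)$ we define
$$
N_m(G,H)(a):=\iint_{\cT_a}m(a,b,c)G(b)H(c)\,db\,dc .
$$
The second identity in \eqref{sym} is the conservation of energy in each triad of frequencies. It gives
\begin{equation}\label{cyclic}
\int_0^\infty\big(FN_m(G,H)+GN_m(H,F)+HN_m(F,G)\big)\,da=0 .
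\end{equation}
The link with three dimensions is the following formula. If $|\xi|=a$, $|\eta|=b$, $|\xi-\eta|=c$, and $\vartheta\in[0,2\pi)$ is the azimuth of $\eta$ around $\xi$, then
\begin{equation}\label{bipolar}
d\eta=\frac{bc}a\,db\,dc\,d\vartheta .
\end{equation}

Throughout the paper $\mu:=28$. The profile equation is
\begin{equation}\label{profeq}
LG:=a^2G-\mu(aG)'=N_m(G,G).
\end{equation}

\begin{thm}[Existence of profiles]\label{thm:profile}
Let $\cD$ be a linear subspace of $\cM$ whose closure contains $\cM_c$. Then there are $m\in\cD$ and a nonzero solution $G\in C^1(0,\infty)$ of \eqref{profeq} such that
\begin{equation}\label{decay}
|G(a)|\le C_K\min(a^2,a^{-K})\quad\text{for all }K.
\end{equation}
If $\cD\subset\cM_c$, then $G$ is smooth and all its derivatives vanish to infinite order at $0$ and at $\infty$.
\end{thm}

We shall use profiles through the next lemma. In what follows $\omega:=\xi/|\xi|$.

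\begin{lemma}\label{lem:lift}
Let $G$ solve \eqref{profeq} and satisfy \eqref{decay}. Let $Y$ be a bounded, vector-valued function on $\mathbb S^2$, and let $Q$ be a bilinear operator with the scaling property {\rm(ii)}. Suppose that
\begin{equation}\label{lift}
\hat U(\xi)=Y(\omega)\frac{G(|\xi|)}{|\xi|},\qquad \widehat{Q(U,U)}(\xi)=-Y(\omega)\frac{N_m(G,G)(|\xi|)}{|\xi|}.
\end{equation}
Then for any $T>0$ the function
\begin{equation}\label{ss}
u(x,t)=\frac1{\lambda(t)}U\Big(\frac x{\lambda(t)}\Big),\qquad\lambda(t):=\sqrt{2\mu(T-t)},
\end{equation}
solves $\partial_tu-\Delta u+Q(u,u)=0$ for $t<T$.
\end{lemma}

Indeed, with $a=|\xi|$ we have $\hat u=Y\lambda G(\lambda a)/a$ and $\lambda\lambda'=-\mu$. Hence $(\partial_t+a^2)\hat u=Y(LG)(\lambda a)/(\lambda a)$, while $\widehat{Q(u,u)}(\xi)=\widehat{Q(U,U)}(\lambda\xi)$. \qed

\subsection{Proof of Theorem \ref{thm:profile}}
We first solve \eqref{profeq} in closed form for one symbol. We then show that this solution can be followed while the symbol is moved into $\cD$.

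\begin{lemma}\label{lem:explicit}
Let $G_*(a):=a^3e^{-a}$ and $m_*:=\frac{112}3(59\,m_1-24\,m_2)$, where
$$
m_1:=S^3(2p-q-r),\qquad m_2:=S^2\sigma\,\frac{pq(p-q)+pr(p-r)}{abc}.
$$
Then $m_*$ belongs to the closure of $\cM_c$ in $\cM$, and $LG_*=N_{m_*}(G_*,G_*)$.
\end{lemma}

Both $m_1$ and $m_2$ are smooth, homogeneous of degree one, and satisfy \eqref{sym}. Since $p\le\min(b,c)$ and $qr\le a^2/4$, we have $Sp\le a/4$, hence $S\sigma\le a$. Moreover $|pq(p-q)|$ and $|pr(p-r)|$ are at most $abc$. So $|m_j|\le 2Sa$, and multiplying $m_*$ by smooth cut-off functions of $S$ proves the first claim.

For fixed $a$ we use the variables $p>0$ and $0<q<a$, so that $r=a-q$, $b+c=a+2p$ and $db\,dc=2\,dp\,dq$. We have
$$
\int_0^aq^3r^3dq=\frac{a^7}{140},\qquad\int_0^aq^2r^2dq=\frac{a^5}{30},\qquad\int_0^aq^4r^2dq=\frac{a^7}{105},
$$
and $\int_0^\infty p^je^{-2p}dp=\frac38,\frac34,\frac{15}8$ for $j=3,4,5$. Therefore
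\begin{align*}
N_{m_1}(G_*,G_*)&=\frac{2e^{-a}}{a^3}\,\frac{a^7}{140}\int_0^\infty p^3(2p-a)e^{-2p}dp=G_*\,\frac{3a(4-a)}{560},\\
N_{m_2}(G_*,G_*)&=\frac{2e^{-a}}{a^3}\,\frac{a^6}{210}\int_0^\infty p^3(p+a)(7p-4a)e^{-2p}dp=G_*\,\frac{35+6a-4a^2}{280}.
\end{align*}
It follows that $N_{m_*}(G_*,G_*)=G_*(a^2+28a-112)$, which is $LG_*$. Lemma~\ref{lem:explicit} is proved. \qed

\medskip

Let us set up the perturbation argument. Put $w_X:=\min(a,a^{-3})$ and $w_Z:=\min(a^{3/2},a^{-3/2})$. Let $X$ be the space of continuous functions $G$ on $(0,\infty)$ such that $G/w_X$ tends to zero at both ends, normed by $\sup|G|/w_X$. Define $Z$ in the same way with $w_Z$.

In $\cT_a$ the larger of $b$ and $c$ is at least $a/2$, and for fixed $b$ the variable $c$ ranges over an interval of length $2\min(a,b)$. So if $|G|,|H|\le w$, then
\begin{equation}\label{Nbound}
|N_m(G,H)(a)|\le 4\|m\|\,a\,\sup_{c\ge a/2}w(c)\int_0^\infty\min(a,b)\,w(b)\,db .
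\end{equation}
For $w=w_X$ the right-hand side is at most $C\|m\|\min(a^2,a^{-2})$. Continuity in $a$ follows from dominated convergence after rescaling $b$ and $c$ by $a$. Thus $N$ is a bounded trilinear map from $\cM\times X\times X$ to $Z$.

Next, $e^{-a^2/2\mu}LG=-\mu\,(aGe^{-a^2/2\mu})'$. We set
$$
\ell(F):=\int_0^\infty e^{-s^2/2\mu}F(s)\,ds .
$$
If $F\in Z$ and $\ell(F)=0$, then $LG=F$ is solved by
\begin{equation}\label{inverse}
G(a)=\frac1{\mu a}\int_a^\infty e^{(a^2-s^2)/2\mu}F(s)\,ds=-\frac1{\mu a}\int_0^ae^{(a^2-s^2)/2\mu}F(s)\,ds .
\end{equation}
These two expressions show that, for $\gamma\ge0$,
\begin{equation}\label{gain}
\begin{aligned}
F=O(a^\gamma)\text{ at }0&\ \Longrightarrow\ G=O(a^\gamma)\text{ at }0,\\
F=O(a^{-\gamma})\text{ at }\infty&\ \Longrightarrow\ G=O(a^{-\gamma-2})\text{ at }\infty .
\end{aligned}
\end{equation}
Fix a continuous, compactly supported $F_0$ with $\ell(F_0)=1$. For $F\in Z$, let $\cK F$ be given by \eqref{inverse} with $F-\ell(F)F_0$ in place of $F$. Then $|\cK F|\le C\|F\|_Z\min(a^{3/2},a^{-7/2})$, and the differential equation bounds $(\cK F)'$ on compact sets. By Ascoli's theorem $\cK:Z\to X$ is compact. Note also that $\ell(LH)=0$ and $\cK LH=H$ when $H\in C_0^\infty(0,\infty)$ or $H=G_*$.

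We now define a smooth map $\cF:X\times\cM\to X\times\R$ by
$$
\cF(G,m):=\big(G-\cK N_m(G,G),\ \ell(N_m(G,G))\big).
$$
Its zeros solve \eqref{profeq}, and $\cF(G_*,m_*)=0$. The partial derivative $D_G\cF(G_*,m_*)$ is a compact perturbation of $H\mapsto(H,0)$. It is thus a Fredholm operator of index $-1$, and cannot be onto. The next lemma says that variations of the symbol supply what is missing.

\begin{lemma}\label{lem:onto}
$D\cF(G_*,m_*)$ maps $X\times\cM_c$ onto $X\times\R$.
\end{lemma}

Let us admit this for the moment and finish the proof. Proposition~\ref{prop:ift} in the appendix provides a zero $(G,m)$ of $\cF$ with $m\in\cD$ and $G$ so close to $G_*$ that $G\neq0$. By \eqref{Nbound} and \eqref{gain}, $G=O(a^2)$ at zero. By the same two estimates, $G=O(a^{-K})$ at infinity with $K\ge3$ implies $G=O(a^{-K-1})$. This gives \eqref{decay}.

If $m\in\cM_c$, then $m$ extends by zero to a smooth function on $(0,\infty)^3$, and $b\sim c\sim a$ on its support. Hence $N_m(G,G)$ is smooth and
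$$
|\partial_a^jN_m(G,G)(a)|\le C_j\,a^{3-j}\sup_{b\sim a}|G(b)|^2 .
$$
Iterating with \eqref{gain} shows that $G$ vanishes to infinite order at $0$. Differentiating \eqref{profeq} gives the same decay, at both ends, for all derivatives. Theorem~\ref{thm:profile} is proved. \qed

\medskip

We turn to Lemma~\ref{lem:onto}. The image in question contains a closed subspace of finite codimension, so it is closed. It suffices to show that a functional $(\Lambda,\kappa)\in X^*\times\R$ which annihilates it is zero. Set $\psi:=\Lambda\circ\cK-\kappa\ell\in Z^*$. This is a measure on $(0,\infty)$ with $\int w_Z\,d|\psi|<\infty$, and our assumption reads
\begin{align}
\psi\big(N_n(G_*,G_*)\big)&=0&&\text{for all }n\in\cM_c,\label{ann1}\\
2\psi\big(N_{m_*}(G_*,H)\big)&=\Lambda(H)&&\text{for all }H\in X.\label{ann2}
\end{align}

We first show that \eqref{ann1} forces $\psi$ to be a multiple of $G_*\,da$. The function $\Xi(z):=\int s^9e^{-sz}\,d\psi(s)$ is analytic for $\operatorname{Re}z>0$. By homogeneity and Fubini's theorem, \eqref{ann1} becomes
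$$
\iint_{\cT_1}n(1,\beta,\gamma)(\beta\gamma)^3\,\Xi(\beta+\gamma)\,d\beta\,d\gamma=0 .
$$
We parametrize $\cT_1$ by $\Sigma:=\cT\cap\{a+b+c=2\}$, through $(\beta,\gamma)=(b/a,c/a)$. Then $d\beta\,d\gamma=2a^{-3}db\,dc$, and we obtain
$$
\iint_\Sigma n(a,b,c)\,(abc)^3f(a)\,db\,dc=0,\qquad f(a):=a^{-13}\,\Xi\Big(\frac2a-1\Big).
$$
Let $\theta\in C_0^\infty(\Sigma)$ be nonnegative and invariant under permutations. The function $\theta\,(2f(a)-f(b)-f(c))$ on $\Sigma$ extends by homogeneity to an element $n$ of $\cM_c$. The measure $db\,dc$ on $\Sigma$ is invariant under permutations, so this choice gives
$$
\iint_\Sigma\theta\,(abc)^3\big[(f(a)-f(b))^2+(f(b)-f(c))^2+(f(c)-f(a))^2\big]\,db\,dc=0 .
$$
Hence $f(a)=f(b)$ whenever $a,b<1<a+b$, and $f$ is constant on $(0,1)$. This means that $\Xi(z)$ is a multiple of $(1+z)^{-13}$ for $z>1$. By injectivity of the Laplace transform, $\psi=c_0G_*\,da$ for some $c_0\in\R$.

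Now let $H\in C_0^\infty(0,\infty)$. On the one hand $\Lambda(H)=\psi(LH)=c_0\int G_*LH$. On the other hand, by \eqref{ann2}, \eqref{cyclic} and Lemma~\ref{lem:explicit},
$$
\Lambda(H)=-c_0\int HN_{m_*}(G_*,G_*)=-c_0\int HLG_* .
$$
Subtracting and integrating by parts, we find $c_0\int(2a^2-\mu)G_*H\,da=0$. As $H$ is arbitrary, $c_0=0$. So $\psi=0$, then $\Lambda=0$ by \eqref{ann2}, and finally $\kappa=0$. \qed

\begin{remark}
The condition $\ell(N_m(G,G))=0$ is what removes the tail. Without it, the first formula in \eqref{inverse} behaves like $1/a$ at the origin. Then $\hat U$ in \eqref{lift} behaves like $|\xi|^{-2}$, the transform of $|x|^{-1}$.
\end{remark}

\section{Serrin's endpoint criterion for perturbed equations}\label{sec:serrin}

\subsection{Statement of the main result}
Given an admissible $\tB$, we are concerned with the following property of \eqref{nsb}, which holds for $\tB=B$ by \cite{ess,gkp}.

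\begin{statement}\label{stat}
If the strong solution with datum $u_0\in L^3$ is bounded in $L^3$ on $[0,T^*(u_0))$, then $T^*(u_0)=\infty$.
\end{statement}

\begin{thm}[Failure of the endpoint criterion]\label{thm:main}
For every $\varepsilon>0$ there are an admissible operator $\tB$ with
$$
\FK{\tB-B}\le\varepsilon
$$
and a nonzero, divergence-free Schwartz field $U$ such that \eqref{ss} solves \eqref{nsb} on $[0,T)$, for any $T>0$. In addition one may require either of the following:
\begin{enumerate}
\item[(a)] $\tB$ is an averaged Euler operator;
\item[(b)] $\tB$ commutes with translations and with rotations about the vertical axis, and $U$ is axisymmetric without swirl.
\end{enumerate}
\end{thm}

For this solution
$$
\|u(t)\|_{L^3}=\|U\|_{L^3},\qquad\|u(t)\|^2_{L^2}=\lambda(t)\|U\|^2_{L^2},\qquad\|u(t)\|_{L^\infty}=\frac{\|U\|_{L^\infty}}{\lambda(t)} .
$$
So $u(t)$ has no limit in $L^3$ as $t\nearrow T$, its life span is exactly $T$, and Statement~\ref{stat} is false. Every other scale-invariant norm of $U$ is conserved as well. Hence the analogues of the criteria in \cite{nrs,seregin,gkp2,taoq,kk} are false too.

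The orbit of $u$ is a single point modulo scaling, and $u(t)\to0$ in $L^2$. This is the behavior which the rigidity step of \cite{kk,gkp} excludes for \eqref{ns}. Extended by zero for $t\ge T$, the field $u$ is a weak solution which satisfies the energy equality and dies out in finite time.

In both cases the operator has the form
\begin{equation}\label{ansatz}
\tB=B-B_0-\kappa B_1,\qquad\kappa>0 .
\end{equation}
We choose a field $V$ with $\hat V=Y(\omega)G(|\xi|)/|\xi|$, where $Y$ is concentrated in a set of directions of width $\delta$. This makes $V$ close to a parallel flow, on which the Euler nonlinearity is weak. We then construct admissible operators $B_0$ and $B_1$ such that
\begin{gather}
B_0(V,V)=B(V,V),\qquad\FK{B_0}\le C\delta^{1/4},\label{B0}\\
\widehat{B_1(V,V)}=Y(\omega)\frac{N_m(G,G)(|\xi|)}{|\xi|},\qquad\FK{B_1}<\infty,\label{B1}
\end{gather}
with $C$ independent of $\delta$. Taking first $\delta$ and then $\kappa$ small gives $\FK{\tB-B}\le\varepsilon$. The field $U:=V/\kappa$ satisfies \eqref{lift} with $Q=\tB$ and with $Y/\kappa$ in place of $Y$, so Lemma~\ref{lem:lift} concludes. Below $\delta\le1/10$, $Y$ is smooth, and $m\in\cM_c$. Thus $U$ is a Schwartz field by Theorem~\ref{thm:profile}.

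\subsection{Proof of Theorem \ref{thm:main}, case (a)}
The idea of keeping only selected interactions, and the operators \eqref{cascade}, come from \cite{tao}. Let $\cD$ be the space of those $m\in\cM_c$ which are finite sums of terms
\begin{equation}\label{rank}
\int_0^\infty\phi_3(a/\lambda)\,\phi_1(b/\lambda)\,\phi_2(c/\lambda)\,d\lambda,\qquad\phi_j\in C_0^\infty(0,\infty).
\end{equation}
We claim that the closure of $\cD$ contains $\cM_c$. Take $\phi\in C_0^\infty(0,\infty)$ with $\int\phi(s)\,ds/s=1$. Any $m\in\cM_c$ equals $\int_0^\infty\mathbf m(a/\lambda,b/\lambda,c/\lambda)\,d\lambda$, where $\mathbf m:=m\,\phi(\sigma)\in C_0^\infty(\cT)$. We approximate $\mathbf m$ uniformly by finite sums of tensor products, all supported in one compact subset of $\cT$ which is invariant under permutations. We then symmetrize in $(b,c)$ and subtract one third of the cyclic sum. These operations fix $m$, preserve sums of terms \eqref{rank}, and restore \eqref{sym}. The claim follows, and we let $(m,G)$ be given by Theorem~\ref{thm:profile}.

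Let $\Gamma_\delta$ be the double cone $\{\xi:|\xi\times e_3|\le\delta|\xi|\}$. Choose a smooth, even $Y:\mathbb S^2\to\R^3$, supported in $\Gamma_\delta$, with $Y(\omega)\cdot\omega=0$ and $\int_{\mathbb S^2}|Y|^2=1$. For a field $u$, the function
$$
g_u(a):=a\int_{\mathbb S^2}\hat u(a\omega)\cdot Y(\omega)\,d\omega
$$
is real, and $g_V=G$. We define $B_1$ by
$$
\widehat{B_1(u,v)}(\xi):=Y(\omega)\frac{N_m(g_u,g_v)(|\xi|)}{|\xi|},
$$
so that $\langle B_1(u,v),w\rangle=(2\pi)^3\int_0^\infty N_m(g_u,g_v)\,g_w\,da$. Property (i) follows from \eqref{cyclic}, and (ii) from the homogeneity of $m$. If $\hat\psi_j(\xi):=Y(\omega)\phi_j(|\xi|)/|\xi|$, then
$$
\int_0^\infty g_u(a)\,\phi_j(a/\lambda)\,da=(2\pi)^{-3}\lambda^{1/2}\langle u,\Dil_\lambda\psi_j\rangle .
$$
So each term \eqref{rank} contributes a multiple of \eqref{cascade}, and $B_1$ is an averaged Euler operator. This gives (iii) and \eqref{B1}.

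Next let $\Pi$ be a scalar multiplier whose symbol is smooth, even, homogeneous of degree zero, with values in $[0,1]$, equal to $1$ on $\Gamma_\delta$ and supported in $\Gamma_{2\delta}$. Let $B_0$ be associated with the form
$$
\cE(\Pi u,\Pi v,w)+\cE(\Pi u,v,\Pi w)+\cE(u,\Pi v,\Pi w)-2\,\cE(\Pi u,\Pi v,\Pi w).
$$
This form is antisymmetric in $(v,w)$, and
$$
B_0(u,v)=B(\Pi u,\Pi v)+\Pi\big(B(\Pi u,v)+B(u,\Pi v)-2B(\Pi u,\Pi v)\big).
$$
Thus $B_0$ is an admissible averaged Euler operator. Since $\Pi V=V$, we have $B_0(V,V)=B(V,V)$.

It remains to estimate $\FK{B_0}$. Let $\xi,\eta,\zeta$ be the frequencies of $u,v,w$, with sum zero. As $\hat u(\xi)\cdot\xi=0$, we have $|\hat u(\xi)\cdot\eta|\le h\,|\hat u(\xi)|$, where
$$
h:=\frac{|\xi\times\eta|}{|\xi|}=\frac{|\xi\times\zeta|}{|\xi|}=\frac{|\eta\times\zeta|}{|\xi|}\le|\eta| .
$$
The form defining $B_0$ involves only triads with two frequencies in $\Gamma_{2\delta}$, and the sine of the angle between those two is at most $4\delta$. If one of them is $\xi$, then $h\le4\delta(|\xi|+|\eta|)$. Otherwise $h\le4\delta|\eta||\zeta|/|\xi|$, which we interpolate with $h\le|\eta|$. In all cases
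$$
h\le C\delta^{1/4}\big(|\xi|+|\eta|+|\xi|^{-1/4}|\eta|\,|\zeta|^{1/4}\big).
$$
We apply \eqref{product} to the three terms, with exponents $(0,1,\frac12)$, $(1,0,\frac12)$ and $(\frac54,0,\frac14)$. This proves \eqref{B0}, and case (a) follows. \qed

\subsection{Proof of Theorem \ref{thm:main}, case (b)}
Let $(m,G)$ be given by Theorem~\ref{thm:profile} with $\cD=\cM_c$. A translation-invariant operator couples only frequencies which form a triangle, and $m$ vanishes on nearly flat triangles. We therefore replace the cone by a neighborhood of the horizontal plane. Set
$$
\tau(\xi):=(\omega\cdot e_3)^2,\qquad P(\xi):=\frac{e_3-(\omega\cdot e_3)\,\omega}{\sqrt{1-\tau(\xi)}},\qquad\chi(\xi):=\chi_0\Big(\frac{\tau(\xi)}{\delta^2}\Big),
$$
where $\chi_0(s):=e^{-1/(1-s)}$ for $s<1$ and $\chi_0(s):=0$ for $s\ge1$. We take $Y:=\chi P$. Then $V=\mathbb P(fe_3)$ for an axisymmetric function $f$, so $V$ is axisymmetric without swirl.

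Let $\Pi$ be the matrix multiplier with symbol $\tilde\chi(\tau)\,P\otimes P$, where $\tilde\chi$ is smooth with values in $[0,1]$, equal to $1$ for $\tau\le\delta^2$ and to $0$ for $\tau\ge4\delta^2$. Let $B_0$ be associated with
$$
\cE(\Pi u,\Pi v,w)-\cE(\Pi u,\Pi w,v)-\cE(\Pi u,\Pi v,\Pi w).
$$
This form is antisymmetric in $(v,w)$. Hence $B_0$ is admissible, by Mikhlin's theorem, and $B_0(V,V)=B(V,V)$ because $\Pi V=V$. If $\tau(\xi),\tau(\eta)\le4\delta^2$, then $|P(\xi)\cdot\eta|\le C\delta|\eta|$. So each of the three terms has a symbol bounded by $C\delta$ times the sum of the lengths of the frequencies of $u$ and $v$. By \eqref{product}, $\FK{B_0}\le C\delta$, which gives \eqref{B0}.

To define $B_1$ we weight each triad according to the slope of its plane. Put $K(s):=\chi_0(s/\delta^2)^2$ and, for $0\le s\le1$,
$$
\varphi(s):=-\sqrt{1-s}\int_0^\infty K'(s+y)\,\frac{dy}{\sqrt y}\,.
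$$
This function vanishes for $s\ge\delta^2$. For non-collinear $\xi,\eta$, let $\nu$ be a unit normal to their plane. Then $\tau_*:=1-(\nu\cdot e_3)^2$ is the maximum of $\tau$ on that plane. We set
$$
\rho(\xi,\eta):=\frac{\varphi(\tau_*)}{\chi(\xi)\chi(\eta)\chi(\xi-\eta)}\quad\text{if }\tau_*<\delta^2,\qquad\rho(\xi,\eta):=0\quad\text{otherwise.}
$$

\begin{lemma}\label{lem:abel}
The average of $\varphi(\tau_*)$ over the azimuth of $\eta$ around $\xi$ equals $\chi(\xi)^2$. Moreover the function $n(\xi,\eta):=m(|\xi|,|\eta|,|\xi-\eta|)\,\rho(\xi,\eta)$, extended by zero to collinear pairs, is smooth on $\R^6\setminus\{0\}$, and $|n(\xi,\eta)|\le C\delta^{-1}|\xi|$.
\end{lemma}

Assuming this, we define
$$
\widehat{B_1(u,v)}(\xi):=\frac{P(\xi)}{2\pi}\int n(\xi,\eta)\,(P\cdot\hat u)(\eta)\,(P\cdot\hat v)(\xi-\eta)\,d\eta .
$$
The symbol is real, even and homogeneous of degree one. It is smooth, since $n$ vanishes unless all three frequencies satisfy $\tau\le\delta^2$, and on its support their lengths are comparable. So (ii) holds, (iii) follows from the Coifman-Meyer theorem \cite{cm}, and $\FK{B_1}\le C/\delta$ by \eqref{product}. The weight $\rho$ is a symmetric function of the three frequencies $-\xi,\eta,\xi-\eta$, so \eqref{sym} gives (i).

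Since $(P\cdot\hat V)(\eta)=\chi(\eta)G(|\eta|)/|\eta|$, formula \eqref{bipolar} and Lemma~\ref{lem:abel} give, when $\chi(\xi)\neq0$,
$$
\widehat{B_1(V,V)}(\xi)=\frac{P(\xi)}{\chi(\xi)}\,\chi(\xi)^2\,\frac{N_m(G,G)(|\xi|)}{|\xi|}.
$$
When $\chi(\xi)=0$ we have $\tau_*\ge\delta^2$ for all $\eta$, and the left-hand side vanishes. This proves \eqref{B1}. Both $B_0$ and $B_1$ commute with translations and with rotations about $e_3$, and case (b) follows. \qed

\medskip

It remains to prove Lemma~\ref{lem:abel}, whose first part is Abel's inversion formula. Write $\tau=\tau(\xi)$. As the azimuth $\vartheta$ varies, $\nu$ describes the unit circle orthogonal to $\xi$. With a suitable origin for $\vartheta$ we have $\tau_*=\tau+(1-\tau)\sin^2\vartheta$. For $\tau<1$ the average is therefore
\begin{align*}
\frac1\pi\int_\tau^1\frac{\varphi(s)\,ds}{\sqrt{(s-\tau)(1-s)}}&=-\frac1\pi\int_\tau^1K'(y)\int_\tau^y\frac{ds}{\sqrt{(s-\tau)(y-s)}}\,dy\\
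&=K(\tau)=\chi(\xi)^2,
\end{align*}
and for $\tau=1$ both sides vanish.

For the second part, suppose that $d:=1-\tau_*/\delta^2>0$. The definition of $\varphi$ gives
$$
|\varphi^{(j)}(\tau_*)|\le C_j\,\delta^{-1-2j}e^{-3/(2d)} .
$$
A vector in the plane of the triad has $\tau=\tau_*\cos^2\gamma$, where $\gamma$ is its angle with the direction of steepest slope (any fixed direction if $\tau_*=0$). For such a vector
$$
1-\tau/\delta^2\ge\max(d,\sin^2\gamma).
$$
On the support of $m$ the three frequencies make angles bounded away from $0$ and $\pi$. Hence $\sin^2\gamma\ge c>0$ for at least two of them, with $c$ independent of $\delta$. For these two, $1/\chi$ is bounded independently of $\delta$, and its derivatives are bounded for fixed $\delta$. For the third, $1/\chi\le e^{1/d}$, and each derivative of $1/\chi$ is $O(d^{-J}e^{1/d})$ for some $J$. So $|\rho|\le C/\delta$ on the support of $m$. Moreover, on $|\xi|=1$, every derivative of $n$ is $O(d^{-J}e^{-1/(2d)})$ for some $J$, and tends to zero with $d$. The lemma follows. \qed

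\begin{remark}
In case (b) we may take $\kappa=\delta^2$, so that $\FK{\tB-B}\le C\delta$. Since $\int_{\mathbb S^2}\chi^2\le C\delta$, we get $\|U\|_{\dot H^{1/2}}\le C\delta^{-3/2}$. Thus, for large $A$, a perturbation of size $CA^{-2/3}$ is enough to produce a singular solution bounded by $A$ in $\dot H^{1/2}$.
\end{remark}

\section{A local system}\label{sec:local}

The operators of Section~\ref{sec:serrin} are nonlocal, and one might suspect that this is why the criterion fails. In this section the only nonlocal effect is that of a pressure, as in \eqref{ns}.

Let $k$ be odd and let $E_k$ be the Euclidean space of symmetric tensors of rank $k$ on $\R^3$. For $u:\R^3\to E_k$ we set
$$
\curl u:=(\partial_ju_{i\,i_2\dots i_k}-\partial_iu_{j\,i_2\dots i_k}),
$$
and we denote by $\curl^*$ the formal adjoint. Let $\Psi=(\Psi_1,\Psi_2,\Psi_3):E_k\to\R^3$ be a homogeneous cubic polynomial which commutes with the action of $O(3)$. We consider
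\begin{equation}\label{local}
\partial_tu-\Delta u+\sum_{j=1}^3\partial_j\big[(\nabla\Psi_j)(u)\big]+\curl^*\pi=0,\qquad\curl u=0 .
\end{equation}
The constraint says that finitely many vector fields, whose components are components of $u$ up to sign, are divergence free. The unknown $\pi$ is its Lagrange multiplier.

System \eqref{local} is invariant under translations, under $O(3)$, and under the Navier-Stokes scaling. For $\xi\neq0$ the kernel of the symbol of $\curl$ is the line spanned by $\omega^{\otimes k}$. Let $\mathbb Q$ be the Fourier multiplier which projects orthogonally onto that line. Eliminating $\pi$ turns \eqref{local} into
$$
\partial_tu-\Delta u+Q(u,u)=0,\qquad Q(u,u):=\mathbb Q\sum_j\partial_j\big[(\nabla\Psi_j)(u)\big].
$$
As the symbol of $\curl$ has constant rank, $\pi$ is recovered by applying Calder\'on-Zygmund operators to the quadratic quantities $(\nabla\Psi_j)(u)$. Finally, since $\Psi_j$ is cubic, $u\cdot\partial_j[(\nabla\Psi_j)(u)]=2\partial_j[\Psi_j(u)]$. Smooth solutions therefore satisfy the local energy equality
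$$
(\partial_t-\Delta)\frac{|u|^2}2+|\nabla u|^2+\nabla\cdot\big(2\Psi(u)+J(\pi,u)\big)=0,
$$
where $J$ is a constant bilinear map.

\begin{thm}[Failure of the criterion for a local system]\label{thm:local}
There are an odd integer $k$, a cubic map $\Psi$ as above and a nonzero field $U:\R^3\to E_k$ such that \eqref{ss} solves \eqref{local} on $[0,T)$, for any $T>0$. The field $U$ belongs to $H^s$ for all $s\ge0$, and to $\dot B^{-1+3/p}_{p,q}$ for $2\le p\le\infty$ and $1\le q\le\infty$. In particular $u$ blows up at time $T$ with constant $L^3$ norm, and tends to zero in $L^2$.
\end{thm}

{\bf Proof of Theorem \ref{thm:local}.}\quad
Let $\mathcal W$ be the space of polynomial maps $W:(\mathbb S^2)^3\to\R^3$ which are odd in each variable, symmetric under permutations, and $O(3)$-equivariant. Given $(a,b,c)\in\cT$, choose $\xi_1+\xi_2+\xi_3=0$ with lengths $a,b,c$ and directions $\omega_1,\omega_2,\omega_3$, and set
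$$
m_W(a,b,c):=\xi_1\cdot W(\omega_1,\omega_2,\omega_3).
$$
By equivariance this does not depend on the choice. The symmetry of $W$ and the relation $\sum\xi_j=0$ give \eqref{sym}, so $m_W\in\cM$.

We claim that the closure of $\cD:=\{m_W:W\in\mathcal W\}$ contains $\cM_c$. Let $m\in\cM_c$, and let $\mathcal Z\subset(\mathbb S^2)^3$ be the compact set of linearly dependent triples. We define $W_0:\mathcal Z\to\R^3$ as follows. If two of the $\omega_j$ are parallel, $W_0:=0$. Otherwise there is a relation $\sum t_j\omega_j=0$, unique up to a factor, with all $t_j\neq0$. Let $a,b,c$ be the lengths of the vectors $\xi_j:=t_j\omega_j$. By \eqref{sym} there is a unique vector $z$ in their plane such that
$$
\xi_1\cdot z=m(a,b,c),\qquad\xi_2\cdot z=m(b,c,a),\qquad\xi_3\cdot z=m(c,a,b).
$$
We put $W_0:=\operatorname{sgn}(t_1t_2t_3)\,z$, which does not depend on the factor. The map $W_0$ is odd in each variable, symmetric and equivariant. It is continuous, because $m$ vanishes on nearly flat triangles. We approximate it uniformly on $\mathcal Z$ by a polynomial, and average that polynomial over the compact group generated by the sign changes, the permutations and $O(3)$. The result is an element $W$ of $\mathcal W$ with $\|m_W-m\|\le\sup_{\mathcal Z}|W-W_0|$ as small as we like. The claim is proved.

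Theorem~\ref{thm:profile} now provides $W\in\mathcal W$ and a profile $G$ for $m=m_W$. Multiplying the monomials of $W$ by powers of the $|\omega_j|^2$, we may assume that $W$ is homogeneous of the same odd degree $k$ in each variable. Then $i^{3k+1}=\pm1$, and there is a unique trilinear map $\widetilde\Psi:E_k^3\to\R^3$ with
$$
\widetilde\Psi(\omega_1^{\otimes k},\omega_2^{\otimes k},\omega_3^{\otimes k})=\frac{i^{3k+1}}{2\pi}\,W(\omega_1,\omega_2,\omega_3).
$$
By uniqueness it is symmetric and equivariant. We set $\Psi(u):=\frac13\widetilde\Psi(u,u,u)$, so that $(\nabla\Psi_j)(u)\cdot z=\widetilde\Psi_j(u,u,z)$.

Take $Y(\omega):=(i\omega)^{\otimes k}$ and $\hat U:=Y(\omega)G(|\xi|)/|\xi|$. Since $Y(-\omega)=\overline{Y(\omega)}$, the field $U$ is real, and $\curl U=0$. Write $\xi_1=-\xi$, $\xi_2=\eta$, $\xi_3=\xi-\eta$, with lengths $a,b,c$ and directions $\omega_j$. Then
\begin{align*}
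\widehat{Q(U,U)}(\xi)&=Y(\omega)\int i\xi\cdot\widetilde\Psi\big(Y(\omega_1),Y(\omega_2),Y(\omega_3)\big)\frac{G(b)G(c)}{bc}\,d\eta\\
&=-\frac{Y(\omega)}{2\pi}\int m_W(a,b,c)\frac{G(b)G(c)}{bc}\,d\eta .
\end{align*}
By \eqref{bipolar} this is the second identity in \eqref{lift}, and Lemma~\ref{lem:lift} applies. Finally \eqref{decay} gives $|\hat U(\xi)|\le C_K\min(|\xi|,|\xi|^{-K})$ for all $K$. The regularity of $U$ follows from the Hausdorff-Young inequality on each dyadic annulus. \qed

\begin{remark}
For \eqref{ns}, the vorticity $\Omega$ satisfies the pointwise inequality $|(\partial_t-\Delta)\Omega|\le|u||\nabla\Omega|+|\nabla u||\Omega|$, to which backward uniqueness is applied in \cite{ess,kk,gkp}. Theorem~\ref{thm:local} shows that the use of this inequality cannot be replaced by an argument based only on the symmetries above, the local energy equality and the singular integral representation of the pressure. The integer $k$ given by the proof is not explicit.
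\end{remark}

\appendix
\section{A perturbation result}

The following form of the implicit function theorem was used in Section~\ref{sec:profile}, with $\cM_0=\cM_c$.

\begin{prop}\label{prop:ift}
Let $X,\cM,X'$ be Banach spaces, and let $\cF:X\times\cM\to X'$ be a $C^1$ map which vanishes at $(G_*,m_*)$. Assume that $D_G\cF(G_*,m_*)$ is a Fredholm operator, and that $D\cF(G_*,m_*)$ maps $X\times\cM_0$ onto $X'$ for some subspace $\cM_0$ of $\cM$. Let $\cD$ be a subspace of $\cM$ whose closure contains $\cM_0$ and $m_*$. Then every neighborhood of $(G_*,m_*)$ contains a zero $(G,m)$ of $\cF$ with $m\in\cD$.
\end{prop}

Let $R$ be the range of $D_G\cF(G_*,m_*)$, of codimension $d$, and let $X_1$ be a closed complement of its kernel. There are $n_1,\dots,n_d\in\cM_0$ whose images under $D_m\cF(G_*,m_*)$ form a basis of $X'/R$. This is an open condition, so we may take $n_1,\dots,n_d$ in $\cD$ instead. Consider
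$$
(H,s,m')\longmapsto\cF\Big(G_*+H,\ m'+\sum_{j=1}^ds_jn_j\Big)\qquad\text{on }X_1\times\R^d\times\cM .
$$
Its derivative in $(H,s)$ at $(0,0,m_*)$ is invertible. So for every $m'$ near $m_*$ it has a zero $(H,s)$, which tends to $0$ as $m'\to m_*$. Choosing $m'\in\cD$ proves the proposition. \qed

\end{document}
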